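\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\psinf}{\Psi^{-\infty}}
\newcommand{\CM}{C^{\infty}(M)}
\newcommand{\psido}{$\Psi$DO}
\newcommand{\psidos}{$\Psi$DOs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tra}{Trace}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Traces on pseudodifferential operators]{Traces on pseudodifferential operators\\ from a few commutator identities}
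\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of traces on classical pseudodifferential operators over a closed manifold. It covers (i) operators of non-integer order or of regular parity-class, (ii) operators of integer order, (iii) operators of order zero in dimension $\geq 2$, and (iv) operators of order zero in dimension $1$. The proof consists of a few explicit commutator identities, checked on principal symbols or on smooth kernels. It needs no theory of singular kernels, no cohomology of symplectic cones, and no prior result on commutators of smoothing operators or of matrices.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the determination of the traces, and of the commutator spaces, of classical pseudodifferential operators (\psidos) on a vector bundle $\cE$ over a closed manifold $M^{n}$. There are four cases.

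On \psidos\ of integer order we have the noncommutative residue of Wodzicki~\cite{Wo2} and Guillemin~\cite{Gu1}. If $M$ is connected and $n\geq 2$, its multiples are the only traces (Wodzicki~\cite{Wo1}; see also~\cite{Gu2}, \cite{FGLS}, \cite{Le}).

On \psidos\ of non-integer order, and on those of regular parity-class, we have the canonical trace of Kontsevich--Vishik~\cite{KV}. Its uniqueness is due to Maniccia--Schrohe--Seiler~\cite{MSS} and Paycha~\cite{Pa}.

On \psidos\ of order zero the principal symbol provides further traces. If $M$ is connected and $n\geq 2$, these and the residue span all traces (Wodzicki~\cite{Wo1}, Lescure--Paycha~\cite{LP}). If $n=1$, the whole symbol of degree $-1$ contributes (Wodzicki~\cite{Wo1}, Ponge~\cite{Po}).

The closest earlier works are~\cite{Po} and~\cite{LN}. Ponge~\cite{Po} treats the four cases together. He works in charts, and he relies on the description of \psidos\ by singular kernels, on the extension theory of homogeneous distributions, and on the theorem that a traceless matrix is a commutator. Lesch and Neira Jim\'enez~\cite{LN} work globally, for $n\geq 2$, and also classify the trace-like functionals on \psidos\ of any fixed real order. Their method is to compute the homogeneous de Rham cohomology of symplectic cones. Both papers use Guillemin's theorem~\cite{Gu2} on commutators of smoothing operators. The short argument of~\cite{MSS} assumes from the outset that the functional is the usual trace on trace-class \psidos.

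We prove the four results without any of these tools. Embed $M$ in $\R^{N}$ by functions $f_{1},\ldots,f_{N}$, give it the induced metric, and choose a connection $\nabla$ on $\cE$. The argument then runs as follows.

First, $\sum_{\nu}[P\nabla_{\grad f_{\nu}},f_{\nu}]$ has $m+n$ times the principal symbol of $P$, where $m$ is the order of $P$. This removes every degree other than $-n$, globally and for any bundle.

Second, modulo commutators with the $f_{\nu}$, a smoothing operator has finite rank. The study of smoothing operators is thereby reduced to linear algebra.

Third, in degree $-n$ the double commutator $\sum_{\nu}[f_{\nu},[f_{\nu},H]]$ removes the part of the symbol with mean zero on each cosphere. After averaging over $\End\cE$, what is left of an operator with zero residue is removed by a single commutator $[\nabla_{Y},Q]$, with $Q$ of order $-n$. When $n\geq 2$ we can take $Q=AB$ with $A$ and $B$ of negative order, and
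\[
[\nabla_{Y},AB]=[\nabla_{Y}A,B]+[B\nabla_{Y},A]
\]
only involves operators of order $\leq 0$. So one computation serves for both integer order and order zero.

Several ingredients are borrowed. Euler's identity and the Laplacian of the sphere are applied to local symbols in~\cite{FGLS} and~\cite{MSS}. Lowering the order by commutators with finitely many fixed operators goes back to Guillemin and Wodzicki (see~\cite{Le}, \cite{LN}). From~\cite{Po} we take the use of Taylor's formula on smooth kernels and the treatment of the symbol of degree $-1$ in dimension~$1$. Lemma~\ref{lem:low} is also found there, and the example in its proof is the Fourier transform of Ponge's. The identities for matrix units and rank-one operators are classical, as is the cyclic identity displayed above. A related algebraic way of shifting orders inside commutators is due to Paycha (see~\cite{LN}). What we contribute is the global form of these steps, the reduction to finite rank, and the use of the one commutator $[\nabla_{Y},AB]$.

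In the 2007 preprint version of~\cite{Po}, the uniqueness statements for integer order and for regular parity-class carry no restriction on $n$. Both are false for $n=1$, where the cosphere bundle is disconnected; this peculiarity of the circle is well known (cf.~\cite{LN}). We prove them for $n\geq 2$, and Proposition~\ref{prop:circle} gives the counterexamples and the correct statements for $n=1$.

Sections~\ref{sec:symbols} and~\ref{sec:traces} list the facts that we take for granted and state the theorems. Section~\ref{sec:TR} treats the canonical trace and Section~\ref{sec:Res} the noncommutative residue. Operators of order zero are the subject of Section~\ref{sec:zero} for $n\geq 2$, and Section~\ref{sec:one} is devoted to $n=1$.

\begin{notation}
$M$ is a compact manifold without boundary of dimension $n\geq 1$, and $\cE$ is a complex vector bundle of rank $r\geq 1$ over $M$. For spaces of operators $\mathcal{X}$ and $\mathcal{Y}$, we write $[\mathcal{X},\mathcal{Y}]$ for the linear span of the commutators $[X,Y]$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$. Traces and linear forms are not assumed to be continuous.
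\end{notation}

\section{Pseudodifferential operators and their principal symbols}\label{sec:symbols}

Here we recall the part of the calculus that we need (see~\cite[\S18.1]{Ho}) and fix some auxiliary data.

For $m\in\C$, let $\Psi^{m}$ be the space of classical \psidos\ of order $m$ on sections of $\cE$. Their local symbols have expansions $p\sim\sum_{j\geq0}p_{m-j}$, with $p_{k}(x,\xi)$ homogeneous of degree $k$ in $\xi$. The intersection $\bigcap_{j}\Psi^{m-j}$ is the space $\psinf$ of smoothing operators. We put $\Psi^{m+\Z}=\bigcup_{j\in\Z}\Psi^{m+j}$.

The principal symbol $\sigma_{m}(P)=p_{m}$ is multiplicative. It maps $\Psi^{m}$ onto the smooth sections of $\End\cE$ over $T^{*}M\setminus0$ that are homogeneous of degree $m$, and its kernel is $\Psi^{m-1}$. Given $S_{j}\in\Psi^{m-j}$, $j\geq 0$, there is an asymptotic sum $S\in\Psi^{m}$, that is, $S-\sum_{j<k}S_{j}\in\Psi^{m-k}$ for all $k$.

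The local symbol of a product is $p\#q\sim\sum_{\alpha}\frac{(-i)^{|\alpha|}}{\alpha!}\partial_{\xi}^{\alpha}p\,\partial_{x}^{\alpha}q$. Hence, for $f\in\CM$ and $P\in\Psi^{m}$, we have $[f,P]\in\Psi^{m-1}$ and
\begin{equation}\label{eq:comm-f}
\sigma_{m-1}([f,P])=i\sum_{j}\partial_{x_{j}}f\;\partial_{\xi_{j}}\sigma_{m}(P).
\end{equation}
Likewise, let $\nabla$ be a connection on $\cE$, let $Y$ be a complex vector field, and let $Q\in\Psi^{m}$ have scalar principal symbol $q$. Then $[\nabla_{Y},Q]\in\Psi^{m}$ and
\begin{equation}\label{eq:comm-Y}
\sigma_{m}([\nabla_{Y},Q])=\sum_{j}Y^{j}\partial_{x_{j}}q-\sum_{j,k}\xi_{k}\,\partial_{x_{j}}Y^{k}\,\partial_{\xi_{j}}q .
\end{equation}

An operator of integer order has \emph{regular parity-class} if its local symbols satisfy
\[
p_{k}(x,-\xi)=(-1)^{k+n+1}p_{k}(x,\xi)\qquad\text{for all }k.
\]
This means odd-class for $n$ odd and even-class for $n$ even. These operators form a space $\Psi^{\Z}_{\reg}$, filtered by $\Psi^{m}_{\reg}=\Psi^{\Z}_{\reg}\cap\Psi^{m}$. It contains $\psinf$ and is stable under asymptotic summation and under composition with differential operators. Every principal symbol of the right parity comes from one of its elements (see~\cite{KV}, \cite{Gr}). Note that the parity is odd in degrees $-n$ and $2-n$.

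We also use the following basic property of the Laplacian.
\begin{itemize}
\item[(L)] On a closed connected Riemannian manifold, $\Delta=\dv\grad$ is a bijection of the space of smooth functions of mean zero, and its inverse is continuous in the $C^{\infty}$ topology.
\end{itemize}

For the rest of the paper we fix a connection $\nabla$ on $\cE$ and an embedding $(f_{1},\ldots,f_{N}):M\to\R^{N}$, and we give $M$ the induced metric. In coordinates that are orthonormal at $x$ we then have
\begin{equation}\label{eq:iso}
\sum_{\nu}\partial_{x_{j}}f_{\nu}(x)\,\partial_{x_{k}}f_{\nu}(x)=\delta_{jk}.
\end{equation}
Homogeneous symbols are identified with their restrictions to the unit cosphere bundle $S^{*}M$. The mean of a symbol $p$ over the sphere $S_{x}^{*}M$ is denoted by $\langle p\rangle(x)$. Finally, since $\cE$ is a direct summand of a trivial bundle, we can fix finitely many smooth sections $u_{a}$ of $\cE$ and $v_{a}$ of $\cE^{*}$ such that
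\begin{equation}\label{eq:frame}
\sum_{a}u_{a}(x)\otimes v_{a}(x)=\id_{\cE_{x}}\qquad\text{for all }x\in M.
\end{equation}

\section{The noncommutative residue and the canonical trace}\label{sec:traces}

As in~\cite{Po} and~\cite{LN}, the existence of the two functionals is our starting point.

The \emph{noncommutative residue} $\Res$ is obtained by integrating over $M$ the density $(2\pi)^{-n}\big(\int_{S^{n-1}}\tr p_{-n}(x,\xi)\,d\xi\big)dx$. It is a trace on the algebra $\Psi^{\Z}$ (\cite{Wo2}, \cite{Gu1}). It vanishes on $\Psi^{-n-1}$, and
\begin{equation}\label{eq:res}
\Res P=\frac{|S^{n-1}|}{(2\pi)^{n}}\int_{M}\tr\langle\sigma_{-n}(P)\rangle\,d\mathrm{vol}\qquad\text{for }P\in\Psi^{-n}.
\end{equation}

The \emph{canonical trace} $\TR$ is defined on each of the spaces $\cA=\Psi^{m+\Z}$, $m\notin\Z$, and $\cA=\Psi^{\Z}_{\reg}$. It is linear on $\cA$, vanishes on $[\CM,\cA]$, and agrees with the operator trace on $\psinf$ (\cite{KV}, \cite{Gr}). We need nothing else about it.

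\begin{theorem}[\cite{MSS}, \cite{Pa}, \cite{Po}]\label{thm:TR}
Let $\cA=\Psi^{m+\Z}$ with $m\notin\Z$, or let $\cA=\Psi^{\Z}_{\reg}$ with $n\geq2$. Then
\[
[\CM,\cA]+[\psinf,\psinf]=\{P\in\cA;\ \TR P=0\}.
\]
Any linear form on $\cA$ that vanishes on the left-hand side equals $c\TR$, where the constant $c$ depends only on the restriction of the form to $\psinf$.
\end{theorem}

In particular, for a functional on all \psidos\ of non-integer order which is linear on each $\Psi^{m+\Z}$ and vanishes on these commutators, the same constant serves for all $m$.

\begin{theorem}[\cite{Wo1}, \cite{Gu2}]\label{thm:Res}
Let $M$ be connected and $n\geq2$. Then $[\Psi^{\Z},\Psi^{\Z}]=\ker\Res$, and the traces on $\Psi^{\Z}$ are the multiples of $\Res$.
\end{theorem}

A \emph{leading symbol trace} on $\Psi^{0}$ is a functional $P\mapsto L(\tr\sigma_{0}(P))$, where $L$ is a linear form on $C^{\infty}(S^{*}M)$.

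\begin{theorem}[\cite{Wo1}, \cite{LP}]\label{thm:zero}
Let $M$ be connected and $n\geq2$. Then
\[
[\Psi^{0},\Psi^{0}]=\{P\in\Psi^{0};\ \tr\sigma_{0}(P)=0,\ \Res P=0\}.
\]
Each trace on $\Psi^{0}$ is, in exactly one way, a leading symbol trace plus a multiple of $\Res$.
\end{theorem}

When $n=1$, the component $p_{-1}$ of an operator $P\in\Psi^{0}$ defines a global symbol $\sigma_{-1}(P)$ (see Lemma~\ref{lem:sub}). The functionals $P\mapsto L(\tr\sigma_{-1}(P))$ are the \emph{subleading symbol traces}.

\begin{theorem}[\cite{Wo1}, \cite{Po}]\label{thm:one}
Let $n=1$. Then
\[
[\Psi^{0},\Psi^{0}]=\{P\in\Psi^{0};\ \tr\sigma_{0}(P)=\tr\sigma_{-1}(P)=0\}.
\]
Each trace on $\Psi^{0}$ is, in exactly one way, a leading symbol trace plus a subleading symbol trace.
\end{theorem}

\section{Uniqueness of the canonical trace}\label{sec:TR}

We begin by removing the degrees other than $-n$. In this section $\cA^{m}$ stands either for $\Psi^{m}$ throughout or for $\Psi^{m}_{\reg}$ throughout.

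\begin{lemma}\label{lem:euler}
1) If $m$ is an integer $\geq-n$, then $\cA^{m}\subset[\CM,\cA^{m+1}]+\cA^{-n}$.

2) For all other $m$ we have $\cA^{m}\subset[\CM,\cA^{m+1}]+\psinf$.
\end{lemma}

\begin{proof}
For $P\in\cA^{m}$ set
\[
T(P)=\sum_{\nu}[P\nabla_{\grad f_{\nu}},f_{\nu}]\ \in\ \cA^{m}\cap[\CM,\cA^{m+1}].
\]
Write $p=\sigma_{m}(P)$. The principal symbol of $P\nabla_{\grad f_{\nu}}$ is $i\,\xi(\grad f_{\nu})\,p$. So (\ref{eq:comm-f}), (\ref{eq:iso}) and Euler's identity give
\[
\sigma_{m}(T(P))=\sum_{\nu,j,k}\partial_{x_{j}}f_{\nu}\,\partial_{x_{k}}f_{\nu}\,\partial_{\xi_{j}}(\xi_{k}p)=\sum_{j}\partial_{\xi_{j}}(\xi_{j}p)=(m+n)p .
\]
Starting from $P_{0}=P$, and as long as $m-k\neq-n$, we can therefore define
\[
S_{k}=(m-k+n)^{-1}P_{k}\in\cA^{m-k},\qquad P_{k+1}=P_{k}-T(S_{k})\in\cA^{m-k-1}.
\]
Then $P=T(S_{0}+\cdots+S_{k-1})+P_{k}$. In case 1) we stop at $k=m+n$. In case 2) we let $S\in\cA^{m}$ be an asymptotic sum of the $S_{k}$. Then $P-T(S)=P_{k}-T(S-\sum_{j<k}S_{j})$ lies in $\Psi^{m-k}$ for every $k$, so it is smoothing.
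\end{proof}

Next comes the degree $-n$.

\begin{lemma}\label{lem:sphere}
Let $n\geq2$. If $P\in\cA^{-n}$ and $\langle\sigma_{-n}(P)\rangle=0$, then
\[
P\in[\CM,\cA^{1-n}]+\cA^{-n-1}.
\]
\end{lemma}

\begin{proof}
Write $p=\sigma_{-n}(P)$. Each sphere $S^{*}_{x}M$ is connected, so by (L) it carries a unique $\End\cE_{x}$-valued function $g(x,\cdot)$ of mean zero with $\Delta_{S}\,g=p$. In a local orthonormal frame, $g$ is obtained from $p$ by a continuous linear operator independent of $x$, so $g$ is smooth on $S^{*}M$. By uniqueness, $g$ is odd if $p$ is odd.

Put $h=|\xi|^{2-n}g(x,\xi/|\xi|)$. In polar coordinates the Euclidean Laplacian $\Delta_{\xi}$ of $T^{*}_{x}M$ satisfies $\Delta_{\xi}(|\xi|^{s}g)=|\xi|^{s-2}\big(\Delta_{S}\,g+s(s+n-2)g\big)$. Hence $\Delta_{\xi}h=p$. Choose $H\in\cA^{2-n}$ with principal symbol $-h$. By (\ref{eq:comm-f}) and (\ref{eq:iso}), the operator $\sum_{\nu}[f_{\nu},[f_{\nu},H]]\in\cA^{-n}$ has principal symbol $\Delta_{\xi}h=p$. So it differs from $P$ by an element of $\cA^{-n-1}$.
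\end{proof}

It remains to handle smoothing operators.

\begin{lemma}\label{lem:smooth}
If $R\in\psinf$ and $\Tra R=0$, then $R\in[\CM,\psinf]+[\psinf,\psinf]$.
\end{lemma}

\begin{proof}
Kernels are taken with respect to the Riemannian measure. For sections $u$ of $\cE$ and $v$ of $\cE^{*}$, let $|u\rangle\langle v|$ be the operator with kernel $u(x)\otimes v(y)$. Its trace is $\langle v,u\rangle=\int_{M}v(u)\,d\mathrm{vol}$. Let $k_{R}$ be the kernel of $R$, and put
\[
w_{a}(x)=k_{R}(x,x)u_{a}(x),\qquad F=\sum_{a}|w_{a}\rangle\langle v_{a}|.
\]
By (\ref{eq:frame}), the kernel of $R-F$ vanishes on the diagonal. Consequently $\Tra F=0$, and this kernel has the form $\sum_{\nu}(f_{\nu}(x)-f_{\nu}(y))k_{\nu}(x,y)$ with $k_{\nu}$ smooth. Indeed, near a point of the diagonal $n$ of the $f_{\nu}$ are coordinates and Taylor's formula applies. Near any other point one of the differences $f_{\nu}(x)-f_{\nu}(y)$ does not vanish. A partition of unity on $M\times M$ then gives the $k_{\nu}$. Thus $R-F\in[\CM,\psinf]$.

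Now choose $u$ and $v$ with $\langle v,u\rangle=1$. Then
\[
\sum_{a}\big[\,|w_{a}\rangle\langle v|\,,\,|u\rangle\langle v_{a}|\,\big]=F-(\Tra F)\,|u\rangle\langle v|=F. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TR}]
Every $P\in\cA$ is congruent modulo $[\CM,\cA]$ to a smoothing operator $R$. For non-integer order this is Lemma~\ref{lem:euler}. For regular parity-class, Lemma~\ref{lem:euler} brings the order down to $-n$. The principal symbol is then odd, so its means vanish, and Lemma~\ref{lem:sphere} brings the order down to $-n-1$. We finish with Lemma~\ref{lem:euler} again.

We have $\TR P=\Tra R$. So if $\TR P=0$, Lemma~\ref{lem:smooth} puts $P$ in $[\CM,\cA]+[\psinf,\psinf]$. The opposite inclusion holds by the properties of $\TR$. A linear form vanishing on $\ker\TR$ equals $c\TR$, and $c$ can be read off on any smoothing operator of trace $1$.
\end{proof}

\section{Uniqueness of the noncommutative residue}\label{sec:Res}

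All the commutators in the next three statements involve only operators of order $\leq0$. This will let us use them again in Sections~\ref{sec:zero} and~\ref{sec:one}. The two lemmas hold for every $n\geq1$.

\begin{lemma}\label{lem:low}
We have $\Psi^{-n-1}\subset[\Psi^{0},\Psi^{0}]$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:euler} and~\ref{lem:smooth}, it is enough to find one smoothing operator of non-zero trace in $[\CM,\Psi^{1-n}]$. Take a chart over which $\cE$ is trivial, a real function $\varphi\neq0$ with compact support in it, and $a_{j}\in\CM$ with $a_{j}=x_{j}$ on $\supp\varphi$. Let $\theta\in C^{\infty}(\R^{n})$ vanish near $0$ and equal $1$ for $|\xi|\geq1$, and put $b_{j}(\xi)=\theta(\xi)\xi_{j}|\xi|^{-n}$. Then $\varphi\,b_{j}(D)\varphi\in\Psi^{1-n}$ and
\[
\sum_{j}[a_{j},\varphi\,b_{j}(D)\varphi]=i\,\varphi\,h(D)\varphi,\qquad\text{where }h=\sum_{j}\partial_{\xi_{j}}b_{j}.
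\]
The field $\xi|\xi|^{-n}$ is divergence free, so $h$ has compact support and this operator is smoothing. Its trace is $ir(2\pi)^{-n}\int\varphi^{2}dx\int h\,d\xi$, and $\int h\,d\xi=|S^{n-1}|\neq0$ by the divergence theorem.
\end{proof}

To pass to scalar symbols, let $e_{ab}=u_{a}\otimes v_{b}\in C^{\infty}(M,\End\cE)$ and define
\[
P^{\natural}=\frac1r\sum_{a,b}e_{ab}\,P\,e_{ba}.
\]

\begin{lemma}\label{lem:matrix}
If $P\in\Psi^{m}$, then $P^{\natural}-P\in[\Psi^{m},\Psi^{0}]$ and $\sigma_{m}(P^{\natural})=\frac1r\tr\sigma_{m}(P)\,\id$.
\end{lemma}

\begin{proof}
For $A\in\End\cE_{x}$, formula (\ref{eq:frame}) gives
\begin{equation}\label{eq:casimir}
\sum_{a,b}e_{ab}Ae_{ba}=\sum_{b}v_{b}(Au_{b})\sum_{a}u_{a}\otimes v_{a}=(\tr A)\id.
\end{equation}
This proves the second claim. Taking $A=\id$ we get $\sum e_{ba}e_{ab}=r\id$, and therefore $P^{\natural}-P=\frac1r\sum[e_{ab}P,e_{ba}]$.
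\end{proof}

\begin{proposition}\label{prop:key}
Let $M$ be connected and $n\geq2$. If $P\in\Psi^{-n}$ and $\Res P=0$, then $P\in[\Psi^{0},\Psi^{0}]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:matrix} we may assume that the principal symbol $p$ of $P$ is scalar. By (\ref{eq:res}) the function $\langle p\rangle$ has mean zero on $M$. So (L) provides a vector field $Y$ with $\dv Y=\langle p\rangle$.

Choose $A\in\Psi^{-1}$ and $B\in\Psi^{1-n}$ with principal symbols $|\xi|^{-1}$ and $|\xi|^{1-n}$, and set
\[
C=[\nabla_{Y},AB]=[\nabla_{Y}A,B]+[B\nabla_{Y},A].
\]
Since $n\geq2$, the right-hand side lies in $[\Psi^{0},\Psi^{0}]$. Apply (\ref{eq:comm-Y}) with $q=|\xi|^{-n}$ at the center of a system of normal coordinates. There $\partial_{x}q=0$, so
\[
\sigma_{-n}(C)=n|\xi|^{-n-2}\sum_{j,k}\xi_{j}\xi_{k}\,\partial_{x_{j}}Y^{k}.
\]
As $\langle\xi_{j}\xi_{k}\rangle=\delta_{jk}/n$, we obtain $\langle\sigma_{-n}(C)\rangle=\dv Y=\langle p\rangle$. Lemma~\ref{lem:sphere} now shows that $P-C\in[\CM,\Psi^{1-n}]+\Psi^{-n-1}$. By Lemma~\ref{lem:low} this space is contained in $[\Psi^{0},\Psi^{0}]$.
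\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Res}]
Let $P\in\Psi^{\Z}$ with $\Res P=0$. By Lemma~\ref{lem:euler}, $P$ is congruent modulo $[\Psi^{\Z},\Psi^{\Z}]$ to an operator of order $-n$. The latter also has zero residue, so Proposition~\ref{prop:key} applies to it. As $\Res$ is a trace, we conclude that $[\Psi^{\Z},\Psi^{\Z}]=\ker\Res$. Every trace vanishes on this kernel, hence is a multiple of $\Res$.
\end{proof}

\section{Traces on \psidos\ of order zero ($n\geq2$)}\label{sec:zero}

No further computation is needed in this case.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Consider the linear map
\[
\Phi=(\tr\sigma_{0},\Res):\Psi^{0}\longrightarrow C^{\infty}(S^{*}M)\oplus\C .
\]
It vanishes on commutators. It is onto, since we can prescribe $\sigma_{0}$ and then adjust the residue by an operator of order $-n$.

Suppose that $\Phi(P)=0$. By Lemma~\ref{lem:matrix}, $P$ is congruent modulo $[\Psi^{0},\Psi^{0}]$ to $P^{\natural}\in\Psi^{-1}$. By Lemma~\ref{lem:euler}, $P^{\natural}$ is congruent modulo $[\CM,\Psi^{0}]$ to an operator of order $-n$. This operator has zero residue, so it lies in $[\Psi^{0},\Psi^{0}]$ by Proposition~\ref{prop:key}.

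Thus $\Phi$ identifies $\Psi^{0}/[\Psi^{0},\Psi^{0}]$ with $C^{\infty}(S^{*}M)\oplus\C$. Traces are the linear forms on this quotient, so each is given by a unique pair consisting of a linear form on $C^{\infty}(S^{*}M)$ and a constant.
\end{proof}

\section{Traces in dimension $1$}\label{sec:one}

From now on $n=1$. We first justify the definition of $\sigma_{-1}$, following~\cite{Po}.

\begin{lemma}\label{lem:sub}
For $P\in\Psi^{0}$, the local symbols $p_{-1}$ define a global section $\sigma_{-1}(P)$ of $\End\cE$ over $T^{*}M\setminus0$. For $P,Q\in\Psi^{0}$ we have
\begin{equation}\label{eq:sub}
\sigma_{-1}(PQ)=\sigma_{0}(P)\sigma_{-1}(Q)+\sigma_{-1}(P)\sigma_{0}(Q).
\end{equation}
\end{lemma}

\begin{proof}
In one variable, homogeneity of degree $0$ forces $\partial_{\xi}p_{0}=0$. The composition formula thus gives (\ref{eq:sub}) locally. A bundle map has no symbol of degree $-1$, so (\ref{eq:sub}) shows that a change of trivialization conjugates $p_{-1}$.

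In the formula for a change of coordinates~\cite[Thm.~18.1.17]{Ho}, each correction term lowers the degree and involves a $\xi$-derivative of the symbol. Only $p_{0}$ could contribute such a term in degree $-1$, and $\partial_{\xi}p_{0}=0$. So $p_{-1}$ transforms as a function on $T^{*}M\setminus0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The map $\Phi=(\tr\sigma_{0},\tr\sigma_{-1}):\Psi^{0}\to C^{\infty}(S^{*}M)^{2}$ vanishes on commutators by (\ref{eq:sub}). It is onto, since we can prescribe $\sigma_{0}$ and then adjust $\sigma_{-1}$ by an operator of order $-1$.

By (\ref{eq:sub}) and (\ref{eq:casimir}) we have $\sigma_{j}(P^{\natural})=\frac1r\tr\sigma_{j}(P)\id$ for $j=0$ and $j=-1$. So $\Phi(P)=0$ implies $P^{\natural}\in\Psi^{-2}$, and then $P\in[\Psi^{0},\Psi^{0}]$ by Lemmas~\ref{lem:low} and~\ref{lem:matrix}. Thus $\Phi$ identifies $\Psi^{0}/[\Psi^{0},\Psi^{0}]$ with $C^{\infty}(S^{*}M)^{2}$, which gives both assertions.
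\end{proof}

In particular, for scalar operators $[\Psi^{0},\Psi^{0}]=\Psi^{-2}$.

Finally, we settle the cases left out of Theorems~\ref{thm:TR} and~\ref{thm:Res}. Let $M=\R/2\pi\Z$ and fix a trivialization of $\cE$; complex bundles over the circle are trivial. The symbols $p_{k}$ are then globally defined, and we set
\[
\Res_{\pm}P=\frac{1}{2\pi}\int_{0}^{2\pi}\tr p_{-1}(x,\pm1)\,dx .
\]
On $\Psi^{\Z}_{\reg}$, the functional $\Res_{+}$ is a multiple of Adler's trace~\cite{Ad}.

\begin{proposition}\label{prop:circle}
Let $M$ be the circle.

1) $\Res_{+}$ and $\Res_{-}$ form a basis of the space of traces on $\Psi^{\Z}$.

2) An operator $P\in\Psi^{\Z}_{\reg}$ lies in $[\CM,\Psi^{\Z}_{\reg}]+[\psinf,\psinf]$ if and only if $\TR P=0$ and $p_{-1}=0$. The linear form $\Res_{+}$ vanishes on this space and is not a multiple of $\TR$.
\end{proposition}

\begin{proof}
1) Let $\Pi_{\pm}\in\Psi^{0}$ have as full symbol the indicator function of $\{\pm\xi>0\}$. By the composition formula, $\Pi_{\pm}$ is central modulo $\psinf$ and $\Res_{\pm}P=\Res(\Pi_{\pm}P)$. So $\Res_{\pm}$ are traces. They are already linearly independent on $\Psi^{-1}$.

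It remains to show that $P$ is a sum of commutators if $\Res_{+}P=\Res_{-}P=0$. By Lemmas~\ref{lem:euler} and~\ref{lem:matrix} we may assume that $P$ has order $-1$ and scalar principal symbol $p$. Both functions $p(\cdot,\pm1)$ have integral zero, so $p=\partial_{x}q$ with $q$ homogeneous of degree $-1$. If $Q\in\Psi^{-1}$ has principal symbol $q$, then $P-[\partial_{x},Q]\in\Psi^{-2}$, and Lemma~\ref{lem:low} applies.

2) For $P\in\Psi^{\Z}_{\reg}$ we have $p_{k}=a_{k}(x)\xi^{k}$. The symbol of $[f,P]$ is a series of terms $c(x)\partial_{\xi}^{l}\xi^{k}$ with $l\geq1$, and no such term contains $\xi^{-1}$. So the two conditions are necessary.

Conversely, suppose that they hold. Lemma~\ref{lem:euler} brings the order down to $-1$. As we have just seen, this changes neither $\TR P$ nor $p_{-1}$, so the order is in fact $-2$. Lemmas~\ref{lem:euler} and~\ref{lem:smooth} then give the result.

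Lastly, $\Res_{+}$ vanishes on $\psinf$, whereas $\TR$ does not, and $\Res_{+}$ is non-zero on an operator with symbol $\xi^{-1}\id$.
\end{proof}

\end{document}
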